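# The time-dependent Poisson random field for linked sites: a necessary and sufficient condition and the exact order of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amei and Sawyer derived a time-dependent Poisson random field under the hypothesis that different sites evolve independently. We remove this hypothesis. In a Moran population with selection and an arbitrary recombination map, their field is the limit if and only if $\varepsilon_N=\iint(1+\rho(u,v))^{-1}\,du\,dv\to0$, where $\rho(u,v)$ is the scaled recombination rate between positions $u$ and $v$. For a sample of any fixed size $n\ge4$, the total variation error of the Poisson sampling formula has exact order $\varepsilon_N$. The upper bound extends to two related species.

## 1. Introduction

The Poisson random field (PRF) of Sawyer and Hartl [20] is a standard basis for estimating selection from polymorphism and divergence. Amei and Sawyer [2] derived a time-dependent version from Moran's model. Their Theorems 2.1 and 2.2 give the limiting mean measure of polymorphic sites and the limiting mean number of fixations. Varying population size is treated in [9], and Kaj and Mugal [16] give further representations of the limit. For a single Moran chain there are also error bounds [10] and convergence theorems for excursions [19]. These works either consider one site or postulate that sites are independent.

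In a population, sites are carried by the same individuals. They share part of their genealogy, and selection at one site changes the frequencies at others [11]. The consequences for PRF inference have been studied by simulation [6]. For neutral sites, Hudson [13] studied the variance of the number of segregating sites under recombination, which already suggests the error scale found below. For a fixed number of loci at equilibrium, sampling probabilities have expansions in the inverse recombination rate [1, 5, 14], including some two-locus models with selection [15]. Courau, Lambert and Schertzer [7] obtain a mean-field limit for a polygenic trait under strong recombination. We know of no derivation of the PRF with selection from a population of linked sites.

We give such a derivation, determine exactly how much recombination it needs, and find the order of the error. The proofs use three familiar ideas: moment equations for the frequency spectrum [9], the description of recombination by a partitioning process [8], and the second moment of linkage disequilibrium [12]. They rest on a moment bound under selection that is uniform in the recombination map (Lemma 3.1).

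## 2. Main results and discussion

We state the population results first and then the results for samples. The proofs are in Sections 3–7.

### 2.1. The population field

The population consists of haploid individuals $1,\dots,N$. A mutation $a$ has a position $u_a\in[0,1]$, and $g_a(j)\in\{0,1\}$ indicates whether individual $j$ carries it. Write $\langle\cdot\rangle$ and $\operatorname{Cov}$ for the mean and covariance over individuals, so that $x_a=\langle g_a\rangle$ is the frequency of $a$. Given a measurable function $\gamma$, individual $j$ has fitness
$$w_j=e^{\varphi(j)/N},\qquad \varphi(j)=\sum_a\gamma(u_a)g_a(j).$$
Each time step has three stages, with independent random choices.

- **(a) Reproduction.** A uniformly chosen individual $I$ is replaced by a copy of an individual $J$, chosen with probability $p_J=w_J/\sum_jw_j$.
- **(b) Recombination.** Two independently and uniformly chosen individuals $I',J'$ exchange their material on a random set $R\subset[0,1]$.
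- **(c) Mutation.** A Poisson number of new mutations arise, with mean $\theta/N$. Each has a uniform position and one uniformly chosen carrier.

The law of $R$ is arbitrary, provided its indicator is jointly measurable. Stage (b) is the recombination scheme of [3, 4]. A mutation that segregates alone follows exactly the chain (2.1) of [2], with $1+\sigma_N=e^{\gamma(u_a)/N}$.

At time 0, the pairs $(u_a,x_a)$ form a Poisson process with intensity $du\,\nu_u(dx)$, where $\nu_u$ is a measure on $\{1/N,\dots,1-1/N\}$. The carrier sets are independent uniform subsets of the required sizes. All parameters may depend on $N$. We observe the population after $k=tN^2$ steps and assume, for a fixed $\Gamma\ge1$, that
$$|\gamma(u)|\le\Gamma,\qquad\theta\le\Gamma,\qquad\int x\,\nu_u(dx)\le\Gamma,\qquad t\le\Gamma.\tag{2.1}$$

Put $\rho(u,v)=2N\,P(R\text{ contains exactly one of }u,v)$ and
$$\varepsilon_N=\iint\frac{du\,dv}{1+\rho(u,v)},\qquad \varepsilon_N'=\frac1N+\iint\frac{du\,dv}{(1+\rho(u,v))^2}.$$
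Since $\rho\le2N$, we have $1/N\le3\varepsilon_N$ and $\varepsilon'_N\le4\varepsilon_N$.

Let $X_t$ be the diffusion with generator $\mathcal Lf=x(1-x)(f''+\gamma f')$, absorbed at 0 and 1. Call $f$ *admissible* if $f(x)=xg(x)$ with $g\in C[0,1]$. Define a measure $\mu_t$ on $(0,1]$ by
$$\mu_t(f)=\int E_xf(X_t)\,\nu(dx)+\theta\int_0^t\lim_{x\downarrow0}\frac{E_xf(X_s)}x\,ds\tag{2.2}$$
for admissible $f$. This is the limit found in [2, Sections 6–8]. Its restriction to $(0,1)$ is given by their (2.13)–(2.14), and its atom at 1 by their (2.16). We write $\mu_{t,u}$ when the parameters are $\gamma(u),\theta,\nu_u$.

**Theorem 2.1.** *Suppose that $\gamma(u)=\gamma_N$ and $\nu_u=\nu_N$ do not depend on $u$. Let $\gamma_N\to\gamma$, $\theta_N\to\theta>0$ and $k_N/N^2\to t>0$. Let $x\nu_N(dx)\to x\nu(dx)$ weakly on $[0,1]$, where $\nu$ is a measure on $(0,1)$. Regard $\Xi_N=\sum_{a:x_a>0}\delta_{x_a}$, at time $k_N$, as a point process on $(0,1)\cup\{1\}$ with the point 1 isolated.*

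*Then $\Xi_N$ converges in distribution, in the vague topology, to the PRF with mean $\mu_t$ if and only if $\varepsilon_N\to0$. In that case, for every admissible $f$,*
$$E\sum_af(x_a)\to\mu_t(f),\qquad E\,\Xi_N(\{1\})\to\mu_t(\{1\}).\tag{2.3}$$

The limits (2.3) are the conclusions of Theorems 2.1 and 2.2 of [2], now without independence. The condition says only that $\rho\to\infty$ in measure, however slowly. For the general model we also have a rate.

**Theorem 2.2.** *Assume (2.1). For every polynomial $f$ with $f(0)=0$,*
$$\Big|E\sum_af(x_a)-\int_0^1\mu_{t,u}(f)\,du\Big|\le C(f,\Gamma)\,\varepsilon_N'.$$

### 2.2. The error in the sampling formulas

Divide $[0,1]$ into measurable classes $U_1,\dots,U_d$, for example silent and replacement sites. By exchangeability, individuals $1,\dots,n$ form a random sample. For nonempty $B\subset\{1,\dots,n\}$, let $Z_{e,B}$ count the mutations in $U_e$ whose set of carriers in the sample is $B$. The PRF prediction for $Z=(Z_{e,B})$ is the law $\mathrm{Po}(\lambda)$ of independent Poisson variables with means
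$$\lambda_{e,B}=\int_{U_e}du\int x^{|B|}(1-x)^{n-|B|}\,\mu_{t,u}(dx).$$

**Theorem 2.3.** *Assume (2.1). There are positive constants $c,C,N_0$, depending only on $\Gamma,n,d$, with the following properties.*

*(i) For every recombination law, $d_{TV}(Z,\mathrm{Po}(\lambda))\le C\varepsilon_N$.*

*(ii) If $n\ge4$, $\theta\ge1/\Gamma$, $t\ge1/\Gamma$ and $N\ge N_0$, then for every recombination law*
$$\inf_{\lambda'}d_{TV}(Z,\mathrm{Po}(\lambda'))\ge c\,\varepsilon_N.$$
*Under the same conditions on $\theta,t,N$, the site frequency spectrum is at distance at least $c\varepsilon_N$ from its PRF prediction for at least one of the sample sizes $2,3,4$.*

Thus the order $\varepsilon_N$ is exact for every selection profile and initial spectrum satisfying (2.1). Adjusting the Poisson means cannot improve it.

### 2.3. Two species and McDonald–Kreitman tables

Suppose the population is duplicated after $t_0N^2\ge0$ steps. The two copies then evolve independently for $tN^2$ steps, where $t_0+t\le\Gamma$. Take independent samples of sizes $n_1,n_2$. Let $Z_{e,B_1,B_2}$ count the mutations in $U_e$ with carrier sets $B_1,B_2$, not both empty.

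Put $f_i(x)=x^{|B_i|}(1-x)^{n_i-|B_i|}$, and let $\mu^{\rm new}$ denote (2.2) with $\nu=0$. Omitting terms whose coefficient is zero, set
$$\lambda_{e,B_1,B_2}=\int_{U_e}\Big[\int E_xf_1(X_t)\,E_xf_2(X_t)\,\mu_{t_0,u}(dx)+f_2(0)\mu_{t,u}^{\rm new}(f_1)+f_1(0)\mu_{t,u}^{\rm new}(f_2)\Big]du.\tag{2.4}$$

**Theorem 2.4.** *Under (2.1), $d_{TV}(Z,\mathrm{Po}(\lambda))\le C(\Gamma,n_1,n_2,d)\,\varepsilon_N$. If $n_1\ge4$, the lower bound of Theorem 2.3(ii) also holds, under the same conditions on $\theta,t,N$.*

The entries of the DPRS and DOHRS tables of [2] are sums of disjoint groups of these counts. Taking $t_0=0$, their Theorem 3.1 therefore holds for linked sites up to $O(\varepsilon_N)$ in total variation.

### 2.4. Further comments

Suppose that with probability $\varrho/2N$ a step has one crossover, at a uniform point, and otherwise has none. Then $\rho(u,v)=\varrho|u-v|$. For large $\varrho$ the error in distribution has exact order $(\log\varrho)/\varrho$, while the error in the means is $O(1/\varrho)$.

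If instead $N$ equal segments assort independently, the error in distribution has order $1/N$. For the independent chains of [2], the proofs give Theorems 2.2 and 2.3(i) with error $O(1/N)$.

Our constants depend on the sample size and on $\Gamma$. We do not prove bounds uniform in $n$ or over unbounded times, and we claim no lower bound in Theorem 2.2.

Below, $c$ and $C$ may change from line to line. They and the constants in $O(\cdot)$ depend only on $\Gamma$, the sample sizes and $d$, unless indicated. We take $N$ large, since the upper bounds are trivial for bounded $N$.

## 3. Tagged mutations and moment bounds

### 3.1. A comparison with the neutral model

The *record* $(u,l,y)$ of a mutation consists of its position, its time of birth and its frequency at birth. The records up to time $\Gamma N^2$ form a Poisson process with finite intensity $du\,\beta_u$, where
$$\beta_u=\delta_0\otimes\nu_u+\frac\theta N\sum_{1\le l\le\Gamma N^2}\delta_{(l,1/N)},\qquad\int y\,d\beta_u\le C.$$

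Given $m$ records $\mathbf r$, let $E_{\mathbf r}$ refer to the population with $m$ extra mutations having these records. We call them *tags* $1,\dots,m$. They are placed on random carriers at birth and affect fitness like any other mutation. Before its birth a tag has no carriers. Put
$$y_{\mathbf r}=y_1\cdots y_m,\qquad \mathbb Q_{\mathbf u}[\,\cdot\,]=\int E_{\mathbf r}[\,\cdot\,]\prod_{i=1}^m\beta_{u_i}(dl_i,dy_i).$$
The multivariate Mecke formula [17, Theorem 4.4] gives, for nonnegative or integrable $F$,
$$E\sum_{a_1,\dots,a_m\text{ distinct}}F(a_1,\dots,a_m)=\int_{[0,1]^m}\mathbb Q_{\mathbf u}[F(1,\dots,m)]\,d\mathbf u.\tag{3.1}$$
Here $F$ may also depend on the whole population. In the same way, under $\mathbb Q_{\mathbf u}$ a sum over untagged mutations becomes an integral over the position of one more tag. All these measures are exchangeable in the individuals.

Let $K_j$ be the number of mutations carried by $j$. A superscript 0 refers to the neutral model, in which $J$ is uniform.

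**Lemma 3.1.** *Let $0\le m\le2N^{1/4}$, with all tags born by time $k\le\Gamma N^2$. Let $F=\prod_{i\le m}g_i(j_i)$ for arbitrary labels $j_i$, and let $B$ be an event determined by time $k$. Then, at time $k$, for all $\sigma\ge0$ and all $j$,*
$$E_{\mathbf r}[Fe^{\sigma K_j}]\le C_\sigma^{m+1}y_{\mathbf r},\tag{3.2}$$
$$E_{\mathbf r}[e^{\sigma K_j};B]\le C_\sigma^{m+1}P^0_{\mathbf r}(B)^{1/4}.\tag{3.3}$$

*Proof.* We drop the subscript $\mathbf r$. Let $P^*$ be the law under which $I$ and $J$ are drawn independently, both from $p$. Over the first $k$ steps, the densities of $P$ and $P^*$ with respect to $P^0$ are $W=\prod Np_J$ and $W^*=\prod N^2p_Ip_J$. Hence $W^2=W^*\Pi$ with $\Pi=\prod w_J/w_I$, and Cauchy's inequality gives
$$E[F_1F_2]\le E^*[F_1^2]^{1/2}\,E^0[F_2^2\Pi]^{1/2}.\tag{3.4}$$

In each step, $\log(w_J/w_I)$ is the change in $\sum_a\gamma(u_a)x_a$ caused by stage (a). Stage (b) changes no frequency. The product therefore telescopes:
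$$\log\Pi=\sum_a\gamma(u_a)(x_a-y_a)\le\Gamma\langle K\rangle+\Gamma\sum_ay_a,$$
where the sums are over mutations born by time $k$.

*The neutral factor.* Under $P^0$, the choices in stages (a) and (b) are independent of the mutations. Given these choices, each position of each individual has a unique ancestor at every earlier time. Consequently $E^0F=y_{\mathbf r}$. Moreover, given these choices and the carriers of the tags, the number of untagged mutations in any one individual is Poisson with mean at most $C$. The sum of $y_a$ over untagged mutations has bounded exponential moments, because $y_a\le1$ and $\int y\,d\beta_u\le C$. The inequalities of Jensen and Hölder now give
$$E^0[Fe^{2\sigma K_j}\Pi]\le C_\sigma^{m+1}y_{\mathbf r},\qquad E^0[e^{4\sigma K_j}\Pi^2]\le C_\sigma^{m+1}.\tag{3.5}$$
The second bound and (3.4), with $F_1=1$, prove (3.3).

Let $G_k$ be the event that no individual has more than $\sqrt N$ mutations at any of the times $0,\dots,k-1$. Then
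$$P^0(G_k^c)\le CN^3e^{m-\sqrt N}\le N^{-4m}\le y_{\mathbf r}^4.$$
By (3.3)–(3.5), it remains to prove $E^*[F;G_k]\le Cy_{\mathbf r}$.

*The factor under $P^*$.* Let $a_l$ be the maximum of $E^*[F;G_l]$ at time $l$ over all choices of labels, with $F$ restricted to the tags born by then. Fix such an $F$, and let $\mathcal J$ be its set of labels.

Stage (a) changes $F$ to the product $F^{I\to J}$ in which the label $I$ is replaced by $J$. This is $F$ itself if $I\notin\mathcal J$. If $I\in\mathcal J$ and $J\notin\mathcal J$, it is the image of $F$ under the transposition of $I$ and $J$. That transposition preserves $p_Ip_J$ and $G_{l+1}$, so these terms cause no change in expectation. The expectation on $G_{l+1}$ after stage (a) is thus
$$E^*\Big[F+\sum_{I,J\in\mathcal J}p_Ip_J(F^{I\to J}-F);\,G_{l+1}\Big].$$
On $G_{l+1}$ we have $|N^2p_Ip_J-1|\le\kappa:=CN^{-1/2}$. The last display is therefore at most
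$$\Big(1-\frac{|\mathcal J|^2(1-\kappa)}{N^2}\Big)a_l+\frac{|\mathcal J|^2(1+\kappa)}{N^2}a_l\le\Big(1+\frac{2\kappa m^2}{N^2}\Big)a_l.$$

Stage (b) only changes the labels in $F$, independently of the state. The birth of tag $i$, at time 0 or later, multiplies the expectation by $y_i$. Since $\kappa m^2\le C$, we obtain $a_k\le Cy_{\mathbf r}$. ∎

### 3.2. One step of the chain

For a set $S$ of tags put $g_S=\prod_{i\in S}g_i$ and $x_S=\langle g_S\rangle$, with $x_\emptyset=1$. A *list* $\mathcal S=(S_1,\dots,S_\ell)$ is a sequence of nonempty sets with union $\{1,\dots,m\}$. Its *size* is $L=\sum_p|S_p|\ge m$, and we put $x_{\mathcal S}=\prod_px_{S_p}$.

Write $x_{\mathcal S}$ as an average over $\ell$ labels. All but a fraction at most $\ell^2/N$ of the choices have distinct labels. So, in the setting of Lemma 3.1,
$$E_{\mathbf r}x_{\mathcal S}\le C^Ly_{\mathbf r},\qquad E_{\mathbf r}\prod_{p\le\ell}g_{S_p}(p)=E_{\mathbf r}x_{\mathcal S}+O(C^Ly_{\mathbf r}/N)\quad(\ell\le N).\tag{3.6}$$

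With $\partial_S=\partial/\partial x_S$, define
$$\mathcal A=\sum_{S,S'}\operatorname{Cov}(g_S,g_{S'})\partial_S\partial_{S'}+\sum_S\operatorname{Cov}(\varphi,g_S)\partial_S,\qquad \mathcal B=2\sum_SE_R\big[x_{S_R}x_{S\setminus S_R}-x_S\big]\partial_S.$$
Here $S_R=\{i\in S:u_i\in R\}$, and $E_R$ averages over $R$.

**Lemma 3.2.** *In the setting of Lemma 3.1, $E_{\mathbf r}|\mathcal Ax_{\mathcal S}|\le C^Ly_{\mathbf r}$. Stages (a) and (b) change $E_{\mathbf r}x_{\mathcal S}$ by, respectively,*
$$N^{-2}E_{\mathbf r}[\mathcal Ax_{\mathcal S}]+O(C^Ly_{\mathbf r}N^{-3}),$$
$$N^{-1}E_{\mathbf r}[\mathcal Bx_{\mathcal S}]+O\Big(C^Ly_{\mathbf r}N^{-3}\sum_{i<i'}\rho(u_i,u_{i'})\Big).$$
*Each expectation is taken just before the stage in question. The last error is always $O(C^Ly_{\mathbf r}N^{-2})$.*

*Proof.* Put $\Lambda_j=e^{6\Gamma K_j}+\langle e^{6\Gamma K}\rangle$. For $0\le z\le1$, Jensen's inequality gives $1/\langle e^{z\varphi}\rangle\le\langle e^{|\varphi|}\rangle$. Hence $z\mapsto e^{z\varphi(j)}/\langle e^{z\varphi}\rangle$ and its first two derivatives are $O(\Lambda_j)$ on $[0,1]$, and
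$$Np_j=1+\frac{\varphi(j)-\langle\varphi\rangle}N+O\Big(\frac{\Lambda_j}{N^2}\Big)=1+O\Big(\frac{\Lambda_j}N\Big).\tag{3.7}$$

Stage (a) adds $(g_S(J)-g_S(I))/N$ to $x_S$. Expand $x_{\mathcal S}$ in these increments. By (3.7), the terms with one or two increments give $N^{-2}\mathcal Ax_{\mathcal S}$ plus remainders. These remainders and the other terms are bounded by $N^{-3}$ times at most $C^L$ averages of expressions $F\Lambda_j$, because every tag occurs in every term. Now apply (3.2). The same argument bounds $\mathcal Ax_{\mathcal S}$.

Stage (b) adds to $x_S$ the amount
$$-N^{-1}\big(g_{S_R}(I')-g_{S_R}(J')\big)\big(g_{S\setminus S_R}(I')-g_{S\setminus S_R}(J')\big).$$
The terms with one increment give $N^{-1}\mathcal Bx_{\mathcal S}$. The others vanish unless $R$ separates two tags. After averaging over $I',J'$, they are bounded by $N^{-2}$ times at most $C^L$ products $x_{\mathcal S'}$ of size at most $L$. By the first part, these products have expectation $O(C^Ly_{\mathbf r})$ after stage (a). ∎

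If $2L\le N$, then $T=\mathrm{Id}+\mathcal B/N$ is a Markov kernel on lists. It chooses each $S_p$ with probability $2/N$ and splits the chosen set according to $R$. It preserves the number of occurrences of each tag.

**Lemma 3.3.** *Let $m\le2$ and $L\le4$. If all tags are born at positive times in $[k-\tau N^2,k]$, then at time $k$*
$$N^mE_{\mathbf r}x_{\mathcal S}=\mathbf 1_{\{L=m\}}+O(\tau+1/N).$$

*Proof.* Between births, Lemma 3.2 shows that the normalized expectations evolve by $T$, with error $O(N^{-2})$ per step.

Consider the birth of a tag, treating simultaneous births one after the other. If the tag occurs once in $\mathcal S$, averaging over its carrier deletes it from the list and gives a factor $1/N$. If it occurs more than once, we get at most $N^{-2}$ times a product for the earlier tags. Starting from the empty product 1 gives the claim. ∎

## 4. Decay of linkage disequilibrium

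Put $M_k(\mathcal S)=\mathbb Q_{\mathbf u}[x_{\mathcal S}]$ at time $k$. Let $\mathcal S^*$ be the list obtained by splitting every set into singletons, and define
$$\delta(\mathbf u)=\frac1N+\sum_{i<i'}\frac1{1+\rho(u_i,u_{i'})}.$$
This quantity increases when positions are added.

**Lemma 4.1.** *If $m\le N^{1/4}+2$, then $|M_k(\mathcal S)-M_k(\mathcal S^*)|\le C^L\delta(\mathbf u)$.*

*Proof.* If $2L>N$, this follows from (3.6), since $\delta\ge1/N$. Otherwise, integrate Lemma 3.2 over the records. Each tag born at time $k+1$ contributes mass $\theta/N$ and a factor at most $1/N$. Hence
$$M_{k+1}=TM_k+O(C^LN^{-2}).$$
The differences $\Delta_k(\mathcal S)=M_k(\mathcal S)-M_k(\mathcal S^*)$ satisfy the same recursion. Its error term is now exactly zero on lists of singletons, since $\Delta_k$ vanishes there and these lists are absorbing for $T$. Also $\Delta_0=O(C^L/N)$, by (3.6) and the independent placement of the initial mutations.

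Under $T$, two tags $i,i'$ in the same set are separated with probability $\rho(u_i,u_{i'})/N^2$ per step. The probability of not being absorbed after $l$ steps is thus at most $L\sum_{i<i'}(1-\rho(u_i,u_{i'})/N^2)^l$. Iterate the recursion and use
$$N^{-2}\sum_{l\le\Gamma N^2}(1-\rho/N^2)^l\le\frac C{1+\rho}.\tag{4.1}$$
This proves the lemma. ∎

Write $D_{ab}=\operatorname{Cov}(g_a,g_b)$. Expressions that are linear in $D$ satisfy a better bound.

**Lemma 4.2.** *Let $2\le m\le N^{1/4}+1$ and $H=\prod_ix_i^{n_i}$, where $n_1,n_2\ge0$ and $n_i\ge1$ for $i>2$. With $L=2+\sum n_i$,*
$$|\mathbb Q_{\mathbf u}[D_{12}H]|\le\frac{C^L}{1+\rho(u_1,u_2)}\int_0^1\delta(\mathbf u,v)\,dv.$$

*Proof.* Put $\chi_b=\operatorname{Cov}\big(g_b,(g_1-x_1)(g_2-x_2)\big)$. Differentiation gives
$$\mathcal A(D_{12}H)=D_{12}(\mathcal AH-2H)+2\sum_{i\le m}\chi_i\,\partial_iH+H\sum_b\gamma(u_b)\chi_b,$$
where $b$ runs over all mutations.

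Convert the sums over untagged mutations into integrals over one more tag. The $\mathbb Q_{\mathbf u}$-integral then becomes a combination of moments of lists of size at most $L+1$, with total absolute coefficient at most $C^L$. If every list $\mathcal S$ is replaced by $\mathcal S^*$, the combination vanishes. Indeed, $D_{12}$ and all $\chi_b$ vanish under the substitution $x_S\mapsto\prod_{i\in S}x_i$. Lemma 4.1 therefore gives
$$\mathbb Q_{\mathbf u}[\mathcal A(D_{12}H)]=O\Big(C^L\int\delta(\mathbf u,v)\,dv\Big).$$

Stage (b) leaves $H$ unchanged and multiplies the conditional mean of $D_{12}$ by exactly $1-\rho(u_1,u_2)/N^2$. At the birth of tag 1 or 2, including at time 0, $D_{12}$ has conditional mean zero given all frequencies. Births of other tags contribute $O(C^L\delta(\mathbf u)N^{-2})$, by Lemmas 3.2 and 4.1 applied to the remaining tags.

Thus $\mathbb Q_{\mathbf u}[D_{12}H]$ starts at zero. In each step it is multiplied by $1-\rho(u_1,u_2)/N^2$, up to an error $O(C^LN^{-2}\int\delta(\mathbf u,v)\,dv)$. Now use (4.1). ∎

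Let $\phi_j(t,u)=\int x^j\mu_{t,u}(dx)$ for $j\ge1$, and set $\phi_0=1$. Dynkin's formula in (2.2), with the bound $E_xX_s\le xe^{\Gamma s}$, gives $0\le\phi_j\le C$ and
$$\partial_t\phi_j=j(j-1)(\phi_{j-1}-\phi_j)+\gamma(u)j(\phi_j-\phi_{j+1})+\theta\mathbf 1_{\{j=1\}}.\tag{4.2}$$

**Lemma 4.3.** *Let $m\le N^{1/4}$, let all $n_i\ge1$, and put $|\mathbf n|=\sum n_i$. Then*
$$\Big|\mathbb Q_{\mathbf u}\Big[\prod_ix_i^{n_i}\Big]-\prod_i\phi_{n_i}(t,u_i)\Big|\le C^{|\mathbf n|}\eta(\mathbf u),\qquad\eta(\mathbf u)=\frac1N+\iint\delta(\mathbf u,v,v')^2\,dv\,dv'.$$

*Proof.* Denote the first moment in the statement by $M_k(\mathbf n)$, and let $n_i=0$ mean that tag $i$ is omitted. For $H=\prod x_i^{n_i}$,
$$\mathcal AH=\sum_i\mathcal L_iH+\sum_{i\ne i'}D_{ii'}\partial_i\partial_{i'}H+\sum_i\sum_{b\ne i}\gamma(u_b)D_{ib}\partial_iH,$$
where $\mathcal L_i$ acts on $x_i$ with coefficient $\gamma(u_i)$. By Lemma 4.2 and the Mecke formula, the last two sums have integral $O(C^{|\mathbf n|}\eta)$.

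Stage (b) does not change $H$. The birth of tag $i$ gives a factor $\theta N^{-1-n_i}$. Hence, with $\mathbf e_i$ the unit vectors,
$$\begin{aligned}N^2(M_{k+1}-M_k)(\mathbf n)=\sum_i\Big[&n_i(n_i-1)\big(M_k(\mathbf n-\mathbf e_i)-M_k(\mathbf n)\big)\\&+\gamma(u_i)n_i\big(M_k(\mathbf n)-M_k(\mathbf n+\mathbf e_i)\big)\\&+\theta\mathbf 1_{\{n_i=1\}}M_k(\mathbf n-\mathbf e_i)\Big]+O(C_1^{|\mathbf n|}\eta).\end{aligned}$$
By (4.2) and Taylor's theorem, $\prod_i\phi_{n_i}(k/N^2,u_i)$ satisfies the same relation. The two quantities agree at $k=0$. We may take $C_1\ge1$ so large that both are bounded by $C_1^{|\mathbf n|}$.

Put $b=2C_1$, and let $a_k$ be the supremum over $\mathbf n$ of $b^{-|\mathbf n|}$ times their absolute difference. Indices with $|\mathbf n|>N$ contribute at most $2^{1-N}\le\eta N^{-2}$. For the other indices, the coefficient $1-N^{-2}\sum n_i(n_i-1)$ is nonnegative. Since
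$$\sup_{j\ge0}\big[-j(j-1)(1-1/b)+\Gamma j(1+b)+\Gamma\big]\le C,$$
we obtain $a_{k+1}\le(1+Cm/N^2)a_k+C\eta/N^2$. Thus $a_k\le C^m\eta$. ∎

By Cauchy's inequality,
$$\int\delta(\mathbf u)\,d\mathbf u\le Cm^2\varepsilon_N,\qquad\int\eta(\mathbf u)\,d\mathbf u\le Cm^4\varepsilon_N'.\tag{4.3}$$
Lemma 4.3 with $m=1$, together with (3.1), proves **Theorem 2.2**.

The weighted estimate in the last proof, applied to two solutions of (4.2), also shows that each $\phi_j$ depends continuously on $t,\gamma,\theta$ and the initial moments.

For the independent chains of [2], only one tag and no untagged mutations need be considered. There are then no terms in $D$, so $\eta$ may be replaced by $1/N$. The counts in that model are exactly Poisson, which gives the rates stated in Section 2.4.

## 5. The distribution of the sample

### 5.1. Proof of Theorem 2.3(i)

Write $|\cdot|$ for the sum of the coordinates of a vector. For a multi-index $\alpha$ with $|\alpha|=m\ge1$, let $f_\alpha$ be the corresponding mixed factorial moment of $Z$. By (3.1), it is an integral, over a product of classes, of
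$$\mathbb Q_{\mathbf u}\Big[\prod_{i\le m}\ \prod_{j\in B_i}g_i(j)\prod_{j\le n,\,j\notin B_i}(1-g_i(j))\Big].$$
Expand this into at most $2^{nm}$ monomials. Every tag occurs in each of them, since $B_i\ne\emptyset$. Applying (3.6), Lemma 4.1, Lemma 4.3 and (4.3) in turn gives
$$|f_\alpha-\lambda^\alpha|\le C^m\varepsilon_N\qquad\text{for }m\le m_0:=\lfloor N^{1/4}\rfloor.$$

For larger $m$, use $|Z|\le K_1+\dots+K_n$ and (3.2) without tags:
$$\sum_{|\alpha|>m_0}\frac{3^{|\alpha|}f_\alpha}{\alpha!}=E\sum_{m>m_0}3^m\binom{|Z|}m\le2^{-m_0}E\,7^{|Z|}\le C\varepsilon_N.$$
The same estimate holds under $\mathrm{Po}(\lambda)$.

The generating function of $Z$ is $\sum_\alpha f_\alpha(z-1)^\alpha/\alpha!$. In the norm $\|\sum c_hz^h\|=\sum2^{|h|}|c_h|$ we have $\|(z-1)^\alpha\|=3^{|\alpha|}$. Consequently
$$\sum_h2^{|h|}\,|P(Z=h)-\mathrm{Po}(\lambda)\{h\}|\le\sum_\alpha\frac{3^{|\alpha|}}{\alpha!}|f_\alpha-\lambda^\alpha|\le C\varepsilon_N.\tag{5.1}$$
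This proves (i). ∎

### 5.2. Proof of Theorem 2.3(ii)

Put $\xi_a=(g_a(1)-g_a(2))(g_a(3)-g_a(4))$. We shall use the statistic $V=\sum_{a\ne b}\xi_a\xi_b$, which is a function of $Z$.

**Lemma 5.1.** *If $\theta,t\ge1/\Gamma$ and $N$ is large, then $\mathbb Q_{u,v}[\xi_1\xi_2]\ge c/(1+\rho(u,v))$ for all $u,v$.*

*Proof.* Write $\mathbb Q=\mathbb Q_{u,v}$, $\rho=\rho(u,v)$, $D=D_{12}$ and
$$\psi_{ij}=(g_1(i)-g_1(j))(g_2(i)-g_2(j)).$$
At time $k$ put
$$z_k=\mathbb Q[\xi_1\xi_2]=\mathbb Q[\psi_{12}\psi_{34}],\qquad q_k=\mathbb Q[\psi_{12}\psi_{13}].$$
The average of $\psi_{ij}$ over all $i,j$ is $2D$. So, as in (3.6),
$$z_k=4\mathbb Q[D^2]+O(1/N)\ge-C/N.\tag{5.2}$$

Next, $\psi_{12}\psi_{13}$ is the product over $i=1,2$ of the nonnegative factors
$$g_i(1)-g_i(1)g_i(2)-g_i(1)g_i(3)+g_i(2)g_i(3).$$
The only term in which both tags occur just once is $g_1(1)g_2(1)$. For tags born in the last $\tau N^2$ steps, (3.6) and Lemma 3.3 thus give $N^2E_{\mathbf r}[\psi_{12}\psi_{13}]=1+O(\tau+1/N)$. Fix $\tau$ small, integrate over these records and discard the others. This yields
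$$q_k\ge c_1>0\qquad\text{for }k\ge N^2/(2\Gamma).\tag{5.3}$$

*Stage (a).* By symmetry, the change in $z_k$ is $(4/N)\big(\mathbb Q[\sum_jp_j\psi_{j2}\psi_{34}]-z_k\big)$. Separating the cases $j=2$, $j\in\{3,4\}$ and the rest, we find that this equals
$$4N^{-2}\big(2q_k-3z_k+\mathbb Q[\Theta\psi_{34}]\big),\qquad\Theta=\sum_j(Np_j-1)\psi_{j2}.$$
By (3.7) and (3.2), $\mathbb Q[|\Theta|+\Theta^2]\le C$. Since $\Theta$ is invariant under permutations fixing the label 2, we may replace $\psi_{34}$ by its average over these permutations. That average is $2D+O(1/N)$. Hence, by (5.2),
$$|\mathbb Q[\Theta\psi_{34}]|\le C\,\mathbb Q[D^2]^{1/2}+C/N\le c_1+C'z_k+C''/N.$$

*Stage (b).* If $R$ does not separate $u$ and $v$, exchangeability shows that the expectation is unchanged. Otherwise the labels $I',J'$ are transposed in one of $\xi_1,\xi_2$. There are three cases.

- If $\{I',J'\}$ is $\{1,2\}$ or $\{3,4\}$, the expectation changes sign. There are 4 such ordered pairs.
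- For the $8(N-3)$ other ordered pairs of distinct labels that meet $\{1,2,3,4\}$, it is halved. To see this, antisymmetrize in the labels 1 and 2. This turns both $(g(5)-g(2))(g(3)-g(4))$ and $(g(3)-g(2))(g(1)-g(4))$ into $\xi/2$. The other pairs are symmetric to these.
- For all remaining pairs it is unchanged.

Stage (b) therefore multiplies the expectation by $1-2\rho(N-1)/N^3$.

*Stage (c).* A newborn tag has conditional mean $\xi_i$ equal to zero, so births contribute nothing.

Combining the three stages with (5.3), we have for $k\ge N^2/(2\Gamma)$
$$z_{k+1}\ge\vartheta z_k+cN^{-2},\qquad\vartheta=\Big(1-\frac{2\rho(N-1)}{N^3}\Big)\Big(1-\frac C{N^2}\Big).$$
Here $1-\vartheta$ has exact order $(1+\rho)/N^2$. Iterate over the last $\lfloor N^2/(2\Gamma)\rfloor$ steps, starting from (5.2). At the final time this gives
$$z_k\ge\frac c{1+\rho}-\frac CNe^{-c(1+\rho)}.$$
The lemma follows for large $N$, uniformly in $\rho$. ∎

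By (3.1) and Lemma 5.1, $EV\ge c\varepsilon_N$. Let $Z'$ have law $\mathrm{Po}(\lambda')$ and put $\Delta=d_{TV}(Z,Z')$. We may assume $\Delta\le\varepsilon_N/4$. Then $\lambda'$ is bounded, because $E|Z|\le C$ and $\Delta\le1/4$.

Comparing the probabilities that a coordinate is zero gives $\lambda'-\lambda=O(\varepsilon_N)$. Hence (5.1) also holds with $\lambda'$ in place of $\lambda$. By Cauchy's inequality,
$$|Ef(Z)-Ef(Z')|\le C\sqrt{\Delta\,\varepsilon_N}\qquad\text{whenever }|f(h)|\le|h|^2.\tag{5.4}$$

Apply (5.4) first to $\sum_a\xi_a$, whose true mean is zero by exchangeability. Under $\mathrm{Po}(\lambda')$, the mean of $V$ is the square of the mean of this sum, so it is at most $C\Delta\varepsilon_N$. Applying (5.4) to $V$ now gives $c\varepsilon_N\le C\sqrt{\Delta\varepsilon_N}$. Thus $\Delta\ge c\varepsilon_N$.

For the frequency spectrum, let $\pi_a$ be the proportion of pairs in a sample of size $n$ that differ at $a$. Then $V_n=\sum_{a\ne b}\pi_a\pi_b$ is a function of the spectrum. Let $A_0,A_1,A_2$ be the expected numbers of ordered pairs $a\ne b$ such that $a$ distinguishes individuals 1 and 2, while $b$ distinguishes $\{1,2\}$, $\{1,3\}$ and $\{3,4\}$, respectively. Exchangeability gives
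$$EV_2=A_0,\quad EV_3=\frac{A_0+2A_1}3,\quad EV_4=\frac{A_0+4A_1+A_2}6,\quad EV=A_0-2A_1+A_2.$$
Hence $EV=3EV_2-9EV_3+6EV_4$. The same identity holds for the PRF, where the left side is zero. So one of the three means differs from its PRF value by at least $c\varepsilon_N$. The argument for (5.4), applied to that spectrum, completes the proof. ∎

## 6. The limiting population field

We now prove Theorem 2.1. Choose $\Gamma$ so that, for large $N$, (2.1) holds and both $\theta_N$ and $k_N/N^2$ are at least $1/\Gamma$.

### 6.1. Frequencies near the endpoints

We first show that, whatever the recombination law,
$$\lim_{h\downarrow0}\limsup_NE\,\Xi_N((1-h,1))=0,\qquad\lim_{h\downarrow0}\limsup_NE\sum_{a\ne b}\langle g_ag_b\rangle\mathbf 1_{\{x_a<h\}}=0.\tag{6.1}$$

In the neutral model each mutation follows the neutral chain of [2], so linkage does not affect the mean measure. Theorems 2.1 and 2.2 of [2] therefore give (2.3) under $P^0$, with limit $\mu_t^0$, for admissible $f$ with $f(1)=0$. The first limit also holds for $f(x)=x$, because neutral frequencies are martingales. Using continuous cutoffs, we see that both
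$$E^0\Xi_N((1-h,1))\qquad\text{and}\qquad E^0\sum_ax_a\mathbf 1_{\{x_a<h\}}$$
vanish in the double limit of (6.1).

These two expectations bound $P^0(B_1)$ and $P^0(B_2)$, respectively. Here $B_1$ is the event that some frequency lies in $(1-h,1)$, and $B_2$ is the event that individual 1 carries a mutation of frequency below $h$. For $h\le1/2$, the expectations in (6.1) are at most $2E[\langle K\rangle;B_1]$ and $E[K_1^2;B_2]$. Thus (6.1) follows from (3.3).

### 6.2. Sufficiency

Suppose $\varepsilon_N\to0$. Weight the $m$th factorial moment measure of $\Xi_N$ by $x_1\cdots x_m$. By Lemma 4.3, (4.3) and the continuity of the $\phi_j$, all moments of this weighted measure converge. It therefore converges weakly on $[0,1]^m$ to $(x\mu_t(dx))^{\otimes m}$.

The case $m=1$ is the first limit in (2.3). For admissible $f$ with $0\le f\le1$, Bonferroni's inequalities give
$$E\prod_a(1-f(x_a))\to e^{-\mu_t(f)}.$$
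This is convergence to the PRF on $(0,1]$ with its usual topology. The first part of (6.1) allows the point 1 to be isolated, and it gives the second limit in (2.3).

### 6.3. Necessity

We show that bounded recombination rates produce too many pairs of mutations with nearly equal frequencies. For two tags, write $x_{12}=x_{\{1,2\}}$. Let $Y=x_1+x_2-2x_{12}$ be the proportion of individuals carrying exactly one of them.

**Lemma 6.1.** *There is $c>0$ with the following property. Fix $\rho_0<\infty$. For every sufficiently small $\tau>0$ and all sufficiently large $N$, at time $k_N$,*
$$\mathbb Q_{u,v}\big[x_{12}e^{-Y/\tau^3};\ x_1,x_2\le\tfrac12\big]\ge c\tau^2\qquad\text{whenever }\rho(u,v)\le\rho_0.$$

*Proof.* Fix birth times $l_1<l_2$ in $[k_N-2\tau N^2,\,k_N-\tau N^2]$ and write $\hat E=N^2E_{\mathbf r}$. At time $k\le k_N$ put
$$\zeta=\big(\tau^3+(k_N-k)/N^2\big)^{-1},\qquad\Phi=x_{12}e^{-\zeta Y}.$$

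At time $l_2$ we have $\zeta\le1/\tau$, and tag 2 falls on a carrier of tag 1 with probability $x_1$. Lemma 3.3 gives $NE_{\mathbf r}x_1=1+O(\tau)$ and $NE_{\mathbf r}x_1^2=O(\tau)$. Jensen's inequality for the law biased by $x_1$ then yields, at time $l_2$,
$$\hat E\Phi\ge NE_{\mathbf r}[x_1e^{-x_1/\tau}]\ge c.\tag{6.2}$$

Since $\zeta\le\tau^{-3}$, we may apply Lemma 3.2 term by term to the power series of $\Phi$. As $\rho(u,v)\le\rho_0$, each later step changes $\hat E\Phi$ by
$$N^{-2}\hat E\big[(\zeta^2\partial_\zeta+\mathcal A+N\mathcal B)\Phi\big]+O_{\tau,\rho_0}(N^{-3}).$$
With $g_Y=g_1+g_2-2g_1g_2$, the expression in brackets equals
$$(2\zeta Y-\zeta^2Y^2)\Phi+e^{-\zeta Y}\operatorname{Cov}(\varphi,g_1g_2)-\zeta\Phi\operatorname{Cov}(\varphi,g_Y)-\rho(u,v)D_{12}(1+2\zeta x_{12})e^{-\zeta Y}.$$
Use $|\operatorname{Cov}(\varphi,g_Y)|\le(Y\langle\varphi^2\rangle)^{1/2}$ and $D_{12}\le x_{12}$. The last display is then at least
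$$-x_{12}-|\operatorname{Cov}(\varphi,g_1g_2)|-\sqrt\zeta\,x_{12}\langle\varphi^2\rangle^{1/2}-\rho_0(x_{12}+2\zeta x_{12}^2).$$

Lemma 3.3 gives $\hat Ex_{12}^2=O(\tau)$. Together with (3.2), this bounds the $\hat E$-expectation of the last display below by $-C(1+\rho_0)(1+\sqrt\zeta+\tau\zeta)$. Summing over the steps up to $k_N$, the total decrease of $\hat E\Phi$ is at most
$$C(1+\rho_0)\big(\sqrt\tau+\tau\log(1/\tau)\big)+o(1).$$
The restriction to $x_1,x_2\le1/2$ costs at most $2\hat E[x_{12}(x_1+x_2)]=O(\tau)$, again by Lemma 3.3.

For small $\tau$, half of the lower bound (6.2) therefore remains at time $k_N$. The records considered have total mass asymptotic to $\theta^2\tau^2N^2/2$, which proves the lemma. ∎

Suppose that $\Xi_N$ converges to the PRF, but $\varepsilon_N\ge2c_0>0$ along a subsequence. Then the pairs with $\rho(u,v)\le1/c_0$ have measure at least $c_0$. Integrate Lemma 6.1 over these pairs and use (3.1).

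By the second part of (6.1), pairs with a frequency below $h$ contribute arbitrarily little when $h$ is small. On $[h,1/2]^2$ we may pass to the limit in the second factorial moment. Indeed, $\Xi_N([h,1])\le\langle K\rangle/h$ has bounded exponential moments by (3.2). Since $x_{12}\le x_1\wedge x_2$ and $Y\ge|x_1-x_2|$, we obtain
$$c_0c\,\tau^2\le\iint_{(0,1/2]^2}(x\wedge y)\,e^{-|x-y|/\tau^3}\mu_t(dx)\,\mu_t(dy).$$

By (2.14), (4.8) and (4.10) of [2], the density of $\mu_t$ on $(0,1/2]$ is at most $C'/x$, where $C'$ does not depend on $\tau$. The right side is thus at most
$$2C'^2\int_0^1\frac{\tau^3\wedge y}y\,dy=2C'^2\tau^3\big(1+3\log(1/\tau)\big).$$
This is a contradiction for small $\tau$, and Theorem 2.1 is proved. ∎

## 7. Proof of Theorem 2.4

At the split, relabel the second population by a uniform permutation. The joint law is then exchangeable within each population. After the split, each time step acts on both populations, and a record also specifies the population of birth. We check the estimates used in Section 5.1.

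*Lemma 3.1.* Let the labels range over both populations, and take $W,W^*,\Pi$ over all reproduction events. The logarithm of $\Pi$ telescopes separately along the three branches of the species tree. It is therefore at most $\Gamma$ times the sum of $\sum_ay_a$ and the three values of $\langle K\rangle$ at the ends of the branches. Under $P^0$ each position still has a unique ancestral line, so $E^0F\le y_{\mathbf r}$ and (3.5) holds. In the induction for $a_l$, treat the two reproduction events of a step one after the other. The split itself only changes labels.

*Lemmas 3.2 and 4.1.* Assign each set in a list to one population. The operators $\mathcal A$ and $\mathcal B$ become sums over the two populations. By conditional independence, terms with increments from both are $O(C^Ly_{\mathbf r}N^{-3})$ in stage (a) and $O(C^Ly_{\mathbf r}N^{-2})$ in stage (b). So the recursion in Lemma 4.1 is unchanged. At the split all products are products for the ancestral population, and the one-population lemma supplies the initial bound.

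*Lemma 4.2.* Take $D_{12}$ in either population, and let $H$ be a monomial in the frequencies of both. The operator $\mathcal A$ of the other population contributes a multiple of $D_{12}$, which vanishes under the same substitution. The initial bound again comes from the one-population lemma.

*Lemma 4.3.* Each tag now has a pair of exponents. The coalescence and selection terms of (4.2) occur once for each exponent. The source $\theta$ occurs when the pair is $(1,0)$ or $(0,1)$. By Dynkin's formula, this system is solved by the bracket in (2.4) with monomials $f_1,f_2$. The weighted estimate applies with $2m$ exponents, starting from the one-population bound at the split.

Section 5.1 now gives the upper bound, with $n=n_1+n_2$. The lower bound follows from Theorem 2.3(ii) by discarding the second sample, since sums of disjoint groups of independent Poisson variables are again independent Poisson. ∎
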